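\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FW}{\mathcal{F}_W}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp Tomas--Stein bounds in phase space]{Sharp Tomas--Stein bounds for Wigner distributions and quantum Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

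\begin{abstract}
The Tomas--Stein restriction theorem is known to hold for Schatten class operators and, more generally, on every quantum Euclidean space $\R^n_\theta$. In this setting there are no dilations, and the size of the best constant, as a function of the radius of the sphere or of the matrix $\theta$, has remained undetermined. We find it, up to a factor depending only on $n$, for every $\theta$ and for all exponents $1\leq p\leq 2\leq q\leq\infty$. No logarithm is lost at the critical exponents. In particular, in every dimension the $L^2$ norm on a sphere of radius $R\geq1$ of the Wigner distribution of two normalized signals is $O(R^{1/6})$, and this is optimal. We also obtain sharp estimates for spectral projections and for the resolvent of the Laplacian on the Moyal plane.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Tomas and Stein \cite{Tomas,Stein} says that the Fourier transform maps $L^p(\R^n)$ into $L^2$ of the unit sphere exactly when $p\leq 2(n+1)/(n+3)$. In recent years this result has been carried over to phase space, where operators take the place of functions. There it becomes a statement about the basic objects of time-frequency analysis.

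For $z=(u,v)\in\R^{2d}$ consider the time-frequency shift
\[
\rho(z)f(t)=e^{i(v\cdot t-u\cdot v/2)}f(t-u),\qquad f\in L^2(\R^d).
\]
The \emph{cross-ambiguity function} of $f,g\in L^2(\R^d)$ and the \emph{Fourier--Wigner transform} of a trace class operator $x$ are
\[
A(f,g)(z)=\la\rho(z)f,g\ra,\qquad \FW x(z)=\Tr\big(x\rho(-z)\big).
\]
Let $\cS_p$ be the Schatten class and let $S_R\subset\R^{2d}$ be the sphere of radius $R$ centered at the origin, with its surface measure. The restriction problem concerns the inequality
\begin{equation}\label{weylrest}
\|\FW x\|_{L^q(S_R)}\leq C\|x\|_{\cS_p}.
\end{equation}
Luef and Samuelsen \cite{LS} proved that, for compactly supported measures, such an estimate holds if and only if its classical counterpart does; see also \cite{MV}. The constants in their equivalence grow like $e^{cR^2}$. M\"uller \cite{Muller} reduced this loss to $R^{(5d+2)|1-2/p|}$, and Liu \cite{Liu} to $R^{(2d+1+\eps)|1-2/p|}$. Since $\FW$ is not compatible with dilations, the true dependence of $C$ on $R$ cannot be read off by scaling.

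One may equally well fix the sphere and vary Planck's constant. This leads to the quantum Euclidean space $\R^n_\theta$, where $n\geq2$ and $\theta$ is a real antisymmetric $n\times n$ matrix. It is the von Neumann algebra generated by unitaries $U(\xi)$, $\xi\in\R^n$, with
\[
U(\xi)U(\xi')=e^{\frac i2\xi'\cdot\theta\xi}\,U(\xi+\xi').
\]
It carries a trace $\tau$ and a Fourier transform $\hat x(\xi)=\tau(xU(\xi)^*)$; see Section 2. Let $\cR_\theta(p,q)$ be the best constant in
\begin{equation}\label{rest}
\|\hat x\|_{L^q(S^{n-1})}\leq \cR_\theta(p,q)\,\|x\|_{L^p(\R^n_\theta)},\qquad x\in L^1\cap L^2.
\end{equation}
Hong, Lai and Wang \cite{HLW} proved that $\cR_\theta(p,2)$ is bounded uniformly in $\theta$ for $p\leq 2(n+1)/(n+3)$, and obtained the full restriction theorem for $n=2$. These bounds do not detect $\theta$. The problem we address is to find the actual size of $\cR_\theta(p,q)$.

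Let $a_1\geq a_2\geq\dots\geq a_n\geq0$ be the singular values of $\theta$, so that $a_1=a_2$. For $T\geq1$ we put
\begin{equation}\label{defM}
M(T)=\min\Big\{\frac1{\sqrt T},\frac T{a_1}\Big\}\prod_{i=3}^n\frac1{\sqrt{T+a_i}},
\end{equation}
with $T/0=\infty$. Our main result reads as follows.

\begin{theorem}\label{T1}
Let $n\geq2$ and $1\leq p\leq2\leq q\leq\infty$. For every $\theta$,
\begin{equation}\label{main}
\cR_\theta(p,q)\asymp\sup_{T\geq1}\,T^{\frac1{p'}}M(T)^{\frac1q-\frac1{p'}},
\end{equation}
with constants depending only on $n$. The two sides are finite if and only if
\begin{equation}\label{range}
\frac{n+1}{p'}\leq\frac{n-1}q.
\end{equation}
\end{theorem}

The number $M(T)$ is the area of a Knapp cap of thickness $1/T$, shrunk so as to comply with the uncertainty principle. Thus these caps determine the constant at all scales and for all exponents, the critical ones included.

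Let us describe some consequences. First, we obtain the exact growth of the constant in \eqref{weylrest}.

\begin{theorem}\label{T2}
Let $d\geq1$, $R\geq1$, $1\leq p\leq2\leq q\leq\infty$, and assume \eqref{range} with $n=2d$. The best constant in \eqref{weylrest} is comparable to
\[
R^{\max\{\frac1{p'},\frac1{3q}\}},
\]
with constants depending only on $d$.
\end{theorem}

For $q=2$ the best exponent available so far was $(2d-1)/(4d+2)$, which follows from \cite{HLW} by rescaling and the inclusions between Schatten classes. Theorem \ref{T2} shows that this exponent is optimal when $d=1$ or $p$ is the Tomas--Stein endpoint, and lowers it in every other case. A second critical exponent, $p'=6$, appears in all dimensions. The case $p=1$ gives sharp bounds for ambiguity functions and Wigner distributions on spheres (Corollary \ref{wigner}).

Secondly, we find the norms of the spectral projections of the Laplacian of $\R^n_\theta$ on windows of any width (Theorems \ref{upper} and \ref{lower}). Finally, we prove a sharp analogue on the Moyal plane of the resolvent estimates of Kenig, Ruiz and Sogge \cite{KRS} (Theorem \ref{resolvent}).

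Our starting point is that a product of two ambiguity functions is, after a dilation by $\sqrt2$, the Fourier--Wigner transform of a trace class operator. This is the beam splitter identity of quantum optics. Nicola \cite{Nicola} recently combined its diagonal form with a theorem of Lieb and Ostrover \cite{LO} to show that Gaussians maximize the $L^2$ mass of the ambiguity function on centered balls. Here we polarize the identity, and use it to reduce the $L^1\to L^\infty$ bounds for functions of the Laplacian to one-dimensional oscillatory integrals with convex phase. These are then summed by analytic interpolation, as in Stein's proof of the classical endpoint. We do not consider $q<2$, which for $\theta=0$ is the range of the restriction conjecture.

The paper is arranged as follows. Section 2 contains the background and the formulas for Gaussian multipliers and Gaussian operators. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4. Section 5 deals with the resolvent.

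\medskip
\textbf{Notation.} We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on the dimension and on the cut-off functions fixed below, and $A\asymp B$ if $A\lesssim B\lesssim A$. Inner products are linear in the first argument, $p'$ is the conjugate exponent of $p$, and $\N=\{0,1,2,\dots\}$.

\section{Preliminaries}

\subsection{Quantum Euclidean spaces}
We refer to \cite{GJP,HLW} for the general theory and work in a concrete model. An orthogonal change of variables does not affect \eqref{rest}. Hence we may assume that $\theta$ is the direct sum of $d\geq0$ blocks
$\theta_j\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
with $\theta_1\geq\dots\geq\theta_d>0$, and of a zero block of size $k=n-2d$. Then $a_{2j-1}=a_{2j}=\theta_j$, and $a_i=0$ for $i>2d$.

Write $\xi=(\xi^1,\dots,\xi^d,\eta)$ with $\xi^j\in\R^2$ and $\eta\in\R^k$. Similarly, write $z=(z^1,\dots,z^d)$ with $z^j=(u_j,v_j)$. By the Stone--von Neumann theorem, $\R^n_\theta$ is the algebra of bounded measurable functions of $y\in\R^k$ with values in the bounded operators on $L^2(\R^d)$, and
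\[
U(\xi)(y)=e^{iy\cdot\eta}\rho\big(\sqrt{\theta_1}\,\xi^1,\dots,\sqrt{\theta_d}\,\xi^d\big),\qquad
\tau(x)=c_\theta\int_{\R^k}\Tr x(y)\,dy,
\]
where $c_\theta=(2\pi)^{-d-k}\theta_1\cdots\theta_d$. The norm of $L^p(\R^n_\theta)$ is $\|x\|_p=\tau(|x|^p)^{1/p}$. We have
\[
\|\hat x\|_{L^\infty}\leq\|x\|_1,\qquad \|\hat x\|_{L^2}=\|x\|_2,
\]
and $\hat x$ is continuous if $x\in L^1$. The spaces $L^p(\R^n_\theta)$ satisfy H\"older's inequality and form a complex interpolation scale \cite{PX}.

Let $\cD$ be the space of simple functions of $y$ which vanish outside a set of finite measure and whose values have finite rank. It is dense in $L^1\cap L^2$, so it suffices to prove our upper bounds on $\cD$.

\subsection{Time-frequency tools}
Let $\Pi_\kappa$, $\kappa\in\N^d$, be the orthogonal projection onto the Hermite function $h_\kappa$. In one variable $A(h_m,h_m)(\sqrt2z)=L_m(|z|^2)e^{-|z|^2/2}$, where $L_m$ is the Laguerre polynomial, while $A(h_m,h_{m'})$ has mean zero on centered circles if $m\neq m'$; see \cite[Chapter 1]{Folland}. Since $\int_0^\infty e^{-sr}L_m(r)\,dr=(s-1)^m/s^{m+1}$, we get, for $s_1,\dots,s_d>0$,
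\begin{equation}\label{mehler}
\frac1{(2\pi)^d}\int_{\R^{2d}}e^{-\frac12\sum_j s_j|z^j|^2}\rho(\sqrt2z)\,dz=\sum_{\kappa\in\N^d}\prod_{j=1}^d\frac{(s_j-1)^{\kappa_j}}{(s_j+1)^{\kappa_j+1}}\,\Pi_\kappa .
\end{equation}

\begin{lemma}\label{product}
Let $f,g,\tilde f,\tilde g\in L^2(\R^d)$ be unit vectors. There are numbers $c_\kappa$, with $\sum_\kappa|c_\kappa|\leq1$, such that for all $s_1,\dots,s_d>0$,
\[
\frac1{(2\pi)^d}\int_{\R^{2d}} e^{-\frac12\sum_j s_j|z^j|^2}A(f,g)\overline{A(\tilde f,\tilde g)}\,dz=\sum_{\kappa}c_\kappa\prod_{j=1}^d\frac{(s_j-1)^{\kappa_j}}{(s_j+1)^{\kappa_j+1}}.
\]
\end{lemma}

\begin{proof}
Since $\rho(z)^*=\rho(-z)$,
\[
A(f,g)(z)\overline{A(\tilde f,\tilde g)(z)}=\big\la(\rho(z)\otimes\rho(-z))(f\otimes\tilde g),\,g\otimes\tilde f\big\ra .
\]
The operator $\rho(z)\otimes\rho(-z)$ sends $F(t,t')$ to $e^{i(v\cdot(t-t')-u\cdot v)}F(t-u,t'+u)$. In the orthogonal coordinates $(t-t')/\sqrt2$, $(t+t')/\sqrt2$ it becomes $\rho(\sqrt2z)\otimes I$. Hence the product above equals $\la(\rho(\sqrt2z)\otimes I)F,\tilde F\ra$ for two unit vectors $F,\tilde F\in L^2(\R^{2d})$ which do not depend on $z$. By \eqref{mehler} the formula holds with $c_\kappa=\la(\Pi_\kappa\otimes I)F,\tilde F\ra$. The Cauchy--Schwarz inequality gives $\sum|c_\kappa|\leq1$.
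\end{proof}

For $\kappa\in\N^d$ and $b\geq0$ we define
\[
G_{\kappa,b}(s)=s^{-k/2}e^{-b/s}\prod_{j=1}^d\frac{(s-\theta_j)^{\kappa_j}}{(s+\theta_j)^{\kappa_j+1}},\qquad \re s\geq0,\ s\neq0,
\]
with the principal branch of the power. Observe that
\begin{equation}\label{Gbound}
|G_{\kappa,b}(s)|\leq\prod_{i=1}^n|s+a_i|^{-1/2}\leq|s|^{-n/2}.
\end{equation}

\begin{proposition}\label{repr}
For $x,\tilde x\in\cD$ there is a complex measure $\mu$ on $\N^d\times[0,\infty)$, of total variation at most $\|x\|_1\|\tilde x\|_1$, such that
\begin{equation}\label{reprf}
\int_{\R^n}e^{-s|\xi|^2/2}\,\hat x(\xi)\overline{\hat{\tilde x}(\xi)}\,d\xi=(2\pi)^{n/2}\int G_{\kappa,b}(s)\,d\mu(\kappa,b)
\end{equation}
whenever $\re s\geq0$ and $s\neq0$.
\end{proposition}

\begin{proof}
By the singular value decomposition, every element of $\cD$ is a finite sum of elements of the form $x(y)=\varphi(y)\la\cdot,g\ra f$, with $f,g$ unit vectors, whose $L^1$ norms add up to its $L^1$ norm. So we may assume that $x$ and $\tilde x$ have this form. Then $\|x\|_1=c_\theta\|\varphi\|_{L^1}$ and
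\[
\hat x(\xi)=c_\theta\,A(f,g)(-z)\int\varphi(y)e^{-iy\cdot\eta}dy,\qquad z^j=\sqrt{\theta_j}\,\xi^j .
\]
Let $s>0$. The left-hand side of \eqref{reprf} is $c_\theta^2$ times the product of an integral in $\eta$ and an integral in $(\xi^1,\dots,\xi^d)$. The former equals
\[
\Big(\frac{2\pi}s\Big)^{k/2}\iint\varphi(y)\overline{\tilde\varphi(y')}\,e^{-|y-y'|^2/(2s)}dy\,dy'.
\]
By Lemma \ref{product} with $s_j=s/\theta_j$, the latter equals
\[
(2\pi)^d\sum_\kappa c_\kappa\prod_{j=1}^d\frac{(s-\theta_j)^{\kappa_j}}{(s+\theta_j)^{\kappa_j+1}}.
\]
Thus \eqref{reprf} holds if $\mu$ is the product of the sequence $(c_\kappa)$ and the image of the measure $c_\theta^2\varphi(y)\overline{\tilde\varphi(y')}\,dy\,dy'$ under $b=|y-y'|^2/2$.

By Plancherel's theorem and \eqref{Gbound}, both sides of \eqref{reprf} are holomorphic for $\re s>0$ and continuous for $\re s\geq0$, $s\neq0$. Hence they agree there.
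\end{proof}

The next lemma provides the test functions for the lower bounds.

\begin{lemma}\label{gauss}
Let $w_1,\dots,w_n>0$ satisfy $\theta_jw_{2j-1}w_{2j}\leq1$ for $1\leq j\leq d$. There is $x_0\in L^1\cap L^2$ such that
\[
\hat x_0(\xi)=\exp\Big(-\sum_{i=1}^n\frac{\xi_i^2}{4w_i^2}\Big),\qquad \|x_0\|_p\lesssim(w_1\cdots w_n)^{1/p'}\quad(1\leq p\leq2).
\]
\end{lemma}

\begin{proof}
We construct a positive $x_0$ as a tensor product. In the variable $y$ we take a Gaussian function. For the block $j$, put $w=w_{2j-1}$, $w'=w_{2j}$ and $r=w'/w$. A positive multiple of the projection onto $e^{-rt^2/2}$ has Fourier transform
\[
\exp\Big(-\frac{\theta_j r}4\,\xi_{2j-1}^2-\frac{\theta_j}{4r}\,\xi_{2j}^2\Big).
\]
By assumption $\theta_jr\leq w^{-2}$ and $\theta_j/r\leq (w')^{-2}$. Conjugation by a time-frequency shift preserves positivity and multiplies the Fourier transform by a character, and all characters arise in this way. Averaging these conjugates against a Gaussian probability measure, possibly degenerate, produces the missing Gaussian factor.

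Since $x_0\geq0$, we have $\|x_0\|_1=\hat x_0(0)=1$. Moreover $\|x_0\|_2^2\asymp w_1\cdots w_n$. H\"older's inequality gives $\|x_0\|_p\leq\|x_0\|_1^{1-2/p'}\|x_0\|_2^{2/p'}$, which concludes the proof.
\end{proof}

\section{Main Result}

We prove the upper and the lower bound in Theorem \ref{T1} separately. Throughout this section $1\leq p\leq2$ and
\[
\alpha=\frac2p-1,\qquad K(T)=T^{1-\alpha}M(T)^\alpha,\qquad \Phi(\xi)=\frac{1-|\xi|^2}2 .
\]
Note that $K(T)^{1/2}$ is the quantity in \eqref{main} for $q=2$.

The functions $t^{-\nu/2}$, $\nu=0,\dots,n$, are linearly independent. Hence we can fix a real function $\psi\in C_c^\infty((1/2,2))$ with
\begin{equation}\label{moments}
\int\psi(t)\frac{dt}t=1,\qquad \int\psi(t)t^{-\nu/2}dt=0\quad\text{for }\nu\in\{0,\dots,n\}\setminus\{2\}.
\end{equation}
The function $\chi(t)=\int_t^\infty\psi(r)\,dr/r$ equals $1$ for $0\leq t\leq1/2$ and $0$ for $t\geq2$, and
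\begin{equation}\label{partition}
1=\chi(t)+\int_1^\infty\psi(t/T)\,\frac{dT}T,\qquad t>0.
\end{equation}

Let $\beta$ be a real Schwartz function and $L\geq1$. We set
\begin{align*}
m_T(E)&=\int_0^\infty\psi(t/T)\beta(t/L)e^{itE}\,dt,\qquad E\in\R,\\
I_{\kappa,b}(T)&=\int_0^\infty\psi(t/T)\beta(t/L)e^{it/2}G_{\kappa,b}(it)\,dt.
\end{align*}
Let $\beta_T=\beta(0)$ if $T\leq L$, and $\beta_T=0$ otherwise. Then
\begin{equation}\label{beta}
|\beta(t/L)-\beta_T|\lesssim\min\{T/L,L/T\},\qquad T/2\leq t\leq2T.
\end{equation}

The following estimate is the core of the proof.

\begin{lemma}\label{osc}
Uniformly in $\theta$, $\kappa$, $b$ and $L$,
\[
\int_1^\infty\frac{|\re I_{\kappa,b}(T)|}{M(T)}\,\frac{dT}T\lesssim1.
\]
If $a_1=a_n$, the same holds with $|I_{\kappa,b}(T)|$ in place of $|\re I_{\kappa,b}(T)|$.
\end{lemma}

\begin{proof}
We drop the indices $\kappa,b$. For $t>0$ we have $e^{it/2}G(it)=D(t)e^{i\phi(t)}$, where
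\[
D(t)=\prod_{i=1}^n(t^2+a_i^2)^{-1/4},\qquad
\phi(t)=\mathrm{const}+\frac t2+\frac bt-\sum_{j=1}^d(2\kappa_j+1)\arctan\frac t{\theta_j}.
\]
Hence
\begin{equation}\label{phase}
\phi'=\frac12-\omega,\qquad \omega(t)=\frac b{t^2}+\sum_{j=1}^d\frac{(2\kappa_j+1)\theta_j}{t^2+\theta_j^2},\qquad \phi''(t)\geq\frac{2t\,\omega(t)}{t^2+a_1^2}\geq0.
\end{equation}
Put $\lambda(T)=T^3/(T+a_1)^2$. Since $a_1=a_2$, for $T\geq1$ we have
\begin{equation}\label{Mform}
M(T)\asymp TD(T)\min\{1,\lambda(T)^{-1/2}\}.
\end{equation}

The amplitude $\psi(t/T)\beta(t/L)D(t)$ is supported in $J_T=[T/2,2T]$, and its supremum and total variation are $O(D(T))$. So van der Corput's lemma \cite[Chapter VIII, \S1]{Stein} gives the following. The contribution to $I(T)$ of a subinterval of $J_T$ is $O(D(T)/\Lambda)$ if $|\phi'|\geq\Lambda$ there, and it is $O(D(T)/\sqrt\Lambda)$ if $\phi''\geq\Lambda$ there.

\smallskip
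\noindent{\bf Step 1.} We claim that
\begin{equation}\label{step1}
|I(T)|\lesssim M(T),\qquad T\geq1.
\end{equation}
Trivially $|I(T)|\lesssim TD(T)$. As $\omega$ is monotone, $J_T$ splits into two intervals on which $\omega\leq1/4$ and $\omega>1/4$, respectively. By \eqref{phase}, $\phi'\geq1/4$ on the first and $\phi''\gtrsim\lambda(T)/T^2$ on the second. Therefore
\[
|I(T)|\lesssim D(T)\big(1+T\lambda(T)^{-1/2}\big)\lesssim TD(T)\lambda(T)^{-1/2},
\]
and \eqref{step1} follows from \eqref{Mform}.

\smallskip
\noindent{\bf Step 2.} We isolate a bounded number of exceptional scales. The function $P(t)=t\phi'(t)$ is a nonzero \emph{odd} rational function. It has at most $2n+2$ zeros and poles in $\C\setminus\{0\}$, counted with multiplicity. Let $Z$ be the set consisting of their moduli, of $\theta_1,\dots,\theta_d$ and of $L$, and put
\[
\eps(T)=\max_{r\in Z}\min\{T/r,r/T\}.
\]
Then $\int_0^\infty\eps(T)\,dT/T\lesssim1$. By \eqref{step1}, the set where $\eps(T)>1/8$ contributes $O(1)$ to the integral in the statement.

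The remaining set $\{T\geq1:\eps(T)\leq1/8\}$ is a union of $O(1)$ intervals. Let $T$ range in one of them. Each nonzero zero or pole of $P$ has modulus at most $T/8$ or at least $8T$. Factoring $P$, we find $c>0$ and an integer $m$, depending only on the interval, such that
\begin{equation}\label{monomial}
|P(t)|\asymp|P(T)|\asymp cT^m,\qquad t\in\C,\quad T/2\leq|t|\leq2T.
\end{equation}
Here $m$ is the order of $P$ at $0$, plus the number of zeros and minus the number of poles in $0<|t|<T$. The order at $0$ is odd, and the other zeros and poles come in pairs $\pm t$. Hence $m$ is odd, and in particular $m\neq0$.

\smallskip
\noindent{\bf Step 3.} For such $T$ we prove that
\begin{gather}
|I(T)|\lesssim TD(T)/|P(T)|,\label{s3a}\\
|P(T)|\gtrsim\lambda(T),\label{s3b}\\
|\re I(T)|\lesssim TD(T)\big(\eps(T)+|P(T)|\big).\label{s3c}
\end{gather}
By \eqref{monomial}, $|\phi'|\asymp|P(T)|/T$ on $J_T$. This gives \eqref{s3a}. If $\omega\leq1/4$ at some point of $J_T$, it also gives $|P(T)|\gtrsim T\geq\lambda(T)$. Otherwise $\phi''\gtrsim\lambda(T)/T^2$ on all of $J_T$, so that $\phi'(2T)-\phi'(T/2)\gtrsim\lambda(T)/T$. In both cases \eqref{s3b} holds.

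To prove \eqref{s3c}, let $\nu$ be the number of indices $i$ with $a_i<T$. For $t\in J_T$ we have
\[
D(t)=D(T)(t/T)^{-\nu/2}\big(1+O(\eps(T))\big).
\]
Next, for $\theta_j<T$ we write $it\pm\theta_j=it(1\mp i\theta_j/t)$, and for $\theta_j>T$ we write $it\pm\theta_j=\pm\theta_j(1\pm it/\theta_j)$. The definition of $G$ then gives $e^{i\phi(t)}=\pm e^{-i\pi\nu/4}e^{i\phi_0(t)}$, with a sign independent of $t$ and
\[
\phi_0(t)=\frac t2+\frac bt+\sum_{\theta_j<T}(2\kappa_j+1)\arctan\frac{\theta_j}t-\sum_{\theta_j>T}(2\kappa_j+1)\arctan\frac t{\theta_j}.
\]
The function $\phi_0$ is odd and holomorphic in the annulus $T/8<|t|<8T$, and $t\phi_0'(t)=P(t)$. Integrating $\phi_0'$ along a half circle from $-t$ to $t$ and using \eqref{monomial}, we obtain $|\phi_0(t)|\lesssim|P(T)|$ on $J_T$. Together with \eqref{beta}, this yields
\[
I(T)=\pm e^{-i\pi\nu/4}\beta_T\,TD(T)\int\psi(t)t^{-\nu/2}dt+O\Big(TD(T)\big(\eps(T)+|P(T)|\big)\Big).
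\]
If $\nu\neq2$ the first term vanishes by \eqref{moments}. If $\nu=2$ it is purely imaginary. This proves \eqref{s3c}.

When $a_1=a_n$, the bound \eqref{s3c} holds for $|I(T)|$ as well. Indeed, either $\nu=0$ and the first term vanishes, or $a_1<T$. In the latter case $|P(T)|\gtrsim\lambda(T)\geq1/4$, and the trivial bound $|I(T)|\lesssim TD(T)$ suffices.

\smallskip
\noindent{\bf Step 4.} If $\lambda(T)\geq1$, then \eqref{Mform}, \eqref{s3a} and \eqref{s3b} give $|P(T)|\gtrsim1$ and $|I(T)|/M(T)\lesssim|P(T)|^{-1/2}$. If $\lambda(T)<1$, then $M(T)\asymp TD(T)$, and we use \eqref{s3a} or \eqref{s3c} according as $|P(T)|\geq1$ or $|P(T)|<1$. In all cases
\[
\frac{|\re I(T)|}{M(T)}\lesssim\eps(T)+\min\{|P(T)|,|P(T)|^{-1/2}\},
\]
and likewise for $|I(T)|$ if $a_1=a_n$. By \eqref{monomial} and $m\neq0$, the right-hand side has integral $O(1)$ with respect to $dT/T$ on each interval of Step 2. The lemma is proved.
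\end{proof}

\begin{proposition}\label{high}
For $L,N\geq1$ and $x,\tilde x\in\cD$,
\[
\bigg|\int_1^N\!\!\int_{\R^n}\re m_T(\Phi(\xi))\,\hat x(\xi)\overline{\hat{\tilde x}(\xi)}\,d\xi\,\frac{dT}T\bigg|\lesssim\sup_{1\leq T\leq N}K(T)\,\|x\|_p\|\tilde x\|_p .
\]
If $a_1=a_n$, the same holds with $m_T$ in place of $\re m_T$.
\end{proposition}

\begin{proof}
Let $B_T(x,\tilde x)$ denote the inner integral. An integration by parts gives $|m_T(E)|\lesssim1/|E|$. On the other hand, $\int\psi=0$ and \eqref{beta} give $|m_T(E)|/T\lesssim T|E|+\min\{T/L,L/T\}$. We use the first bound when $T|E|\geq1$ and the second when $T|E|<1$, and obtain
\[
\sup_{E\in\R}\int_1^\infty\frac{|m_T(E)|}T\,\frac{dT}T\lesssim1.
\]
By Plancherel's theorem,
\begin{equation}\label{end2}
\int_1^\infty\frac{|B_T(x,\tilde x)|}T\,\frac{dT}T\lesssim\|x\|_2\|\tilde x\|_2 .
\end{equation}

We now apply Proposition \ref{repr} with $s=\pm it$. Since $G_{\kappa,b}(-it)=\overline{G_{\kappa,b}(it)}$, we get
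\[
B_T(x,\tilde x)=(2\pi)^{n/2}\int\re I_{\kappa,b}(T)\,d\mu(\kappa,b),
\]
where $\mu$ does not depend on $T$. Hence Lemma \ref{osc} gives
\begin{equation}\label{end1}
\int_1^\infty\frac{|B_T(x,\tilde x)|}{M(T)}\,\frac{dT}T\lesssim\|x\|_1\|\tilde x\|_1 .
\end{equation}

It remains to interpolate. Assume $\|x\|_p=\|\tilde x\|_p=1$. If $x=V|x|$ is the polar decomposition, set $x_\zeta=V|x|^{p(1+\zeta)/2}\in\cD$, and define $\tilde x_\zeta$ in the same way. Then $x_\alpha=x$, $\|x_\zeta\|_2=1$ for $\re\zeta=0$, and $\|x_\zeta\|_1=1$ for $\re\zeta=1$. The function
\[
F(\zeta)=\int_1^NK(T)\,T^{\zeta-1}M(T)^{-\zeta}\,B_T(x_\zeta,\tilde x_{\bar\zeta})\,\frac{dT}T
\]
is entire and bounded in the strip $0\leq\re\zeta\leq1$. By \eqref{end2} and \eqref{end1}, $|F|\lesssim\sup_{1\leq T\leq N}K(T)$ on the boundary of the strip. By the three lines theorem the same bound holds for $F(\alpha)$, which is the integral in the statement.

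If $a_1=a_n$, the argument applies to $m_T$ itself, by the second part of Lemma \ref{osc}.
\end{proof}

For $0<\delta\leq1$ let $\Omega_\delta=\{\xi\in\R^n:||\xi|-1|\leq\delta\}$. The norm $\|\hat x\|_{L^2(\Omega_\delta)}$ is the $L^2$ norm of the spectral projection of $x$ for $\sqrt{-\Delta}$ on the window $[1-\delta,1+\delta]$.

\begin{theorem}[\bf Upper bounds]\label{upper}
For $0<\delta\leq1$ and $x\in L^1\cap L^2$,
\begin{equation}\label{annulus}
\int_{\Omega_\delta}|\hat x(\xi)|^2d\xi\lesssim\delta\sup_{1\leq T\leq1/\delta}K(T)\,\|x\|_p^2 .
\end{equation}
Moreover, for $2\leq q\leq\infty$ the left-hand side of \eqref{main} is bounded by a constant times the right-hand side.
\end{theorem}

\begin{proof}
Let $x\in\cD$ and $L=1/\delta$. Take $\beta=\beta_0*\beta_0$, where $\beta_0\geq0$ is a nonzero even smooth function supported in $[-1/4,1/4]$. The function
\[
m(E)=\int_\R\beta(t/L)e^{itE}dt
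\]
is nonnegative, and $m(E)\gtrsim L$ for $|E|\leq2\delta$. Since $|\Phi|\leq2\delta$ on $\Omega_\delta$,
\[
\int_{\Omega_\delta}|\hat x|^2d\xi\lesssim\delta\int_{\R^n}m(\Phi(\xi))|\hat x(\xi)|^2d\xi .
\]
As $m_T=0$ for $T>L$, \eqref{partition} gives
\[
m(E)=m_0(E)+2\int_1^L\re m_T(E)\,\frac{dT}T,\qquad m_0(E)=\int_\R\chi(|t|)\beta(t/L)e^{itE}dt.
\]
The second term is estimated by Proposition \ref{high} with $N=L$.

For the first term, $|m_0(\Phi(\xi))|\lesssim(1+|\xi|^2/2)^{-n}$ uniformly in $L\geq1$. By \eqref{reprf}, \eqref{Gbound} and the inequality $s+a_i\geq\min\{s,1\}(1+a_i)$,
\begin{align*}
\int\frac{|\hat x(\xi)|^2}{(1+|\xi|^2/2)^n}\,d\xi&=\frac1{\Gamma(n)}\int_0^\infty s^{n-1}e^{-s}\int e^{-s|\xi|^2/2}|\hat x(\xi)|^2d\xi\,ds\\
&\lesssim\prod_{i=1}^n(1+a_i)^{-1/2}\|x\|_1^2\asymp M(1)\|x\|_1^2 .
\end{align*}
The same integral is at most $\|x\|_2^2$. By interpolation it is $O(M(1)^\alpha\|x\|_p^2)$, and $M(1)^\alpha=K(1)$. This proves \eqref{annulus}.

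Dividing \eqref{annulus} by $\delta$ and letting $\delta\to0$, we obtain the upper bound in \eqref{main} for $q=2$. Let now $q>2$. Since $M(T)\asymp T^{-(n-1)/2}$ for large $T$, the supremum in \eqref{main} is finite exactly when \eqref{range} holds, which we may therefore assume. If $q=\infty$ then $p=1$, and the estimate is $\|\hat x\|_{L^\infty}\leq\|x\|_1$. Otherwise, define $p_1$ by $p_1'=2p'/q\geq2$. Interpolation between the pairs $(1,\infty)$ and $(p_1,2)$ gives $\cR_\theta(p,q)\leq\cR_\theta(p_1,2)^{2/q}$. It remains to observe that
\[
\Big(T^{\frac1{p_1'}}M(T)^{\frac12-\frac1{p_1'}}\Big)^{2/q}=T^{\frac1{p'}}M(T)^{\frac1q-\frac1{p'}}. \qedhere
\]
\end{proof}

We now show that these estimates cannot be improved.

\begin{theorem}[\bf Lower bounds]\label{lower}
For every $T\geq1$ there is a nonzero $x\in L^1\cap L^2$ such that, for $2\leq q\leq\infty$ and $0<\delta\leq1/T$,
\[
\|\hat x\|_{L^q(S^{n-1})}\gtrsim T^{\frac1{p'}}M(T)^{\frac1q-\frac1{p'}}\|x\|_p,\qquad \int_{\Omega_\delta}|\hat x|^2d\xi\gtrsim\delta K(T)\|x\|_p^2 .
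\]
\end{theorem}

\begin{proof}
Choose
\[
w_1=\frac1T,\qquad w_2=\min\Big\{\frac1{\sqrt T},\frac T{a_1}\Big\},\qquad w_i=\frac1{\sqrt{T+a_i}}\quad(3\leq i\leq n).
\]
These numbers satisfy the assumption of Lemma \ref{gauss}, and $w_2\cdots w_n=M(T)$. Let $x_0$ be given by that lemma, and put $x=x_0U(e_1)$, where $e_1=(1,0,\dots,0)$. Then
\[
|\hat x(\xi)|=\hat x_0(\xi-e_1),\qquad \|x\|_p=\|x_0\|_p\lesssim\big(M(T)/T\big)^{1/p'}.
\]

Consider the points $\xi=(\xi_1,\xi')$ with
\[
|\xi_i|\leq\frac{w_i}{2\sqrt n}\quad(2\leq i\leq n),\qquad \big|\xi_1-\sqrt{1-|\xi'|^2}\,\big|\leq\delta .
\]
For them $|\xi'|^2\leq1/(4T)$, whence $|\xi_1-1|\leq2/T$ and $|\hat x(\xi)|\gtrsim1$. They form a subset of $\Omega_\delta$ of volume $\asymp\delta M(T)$, which meets $S^{n-1}$ in a set of area $\gtrsim M(T)$. Both inequalities follow.
\end{proof}

Theorem \ref{T1} is a consequence of Theorems \ref{upper} and \ref{lower}.

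\begin{remark}\rm
(i) Between consecutive numbers of the list $1,a_1^{2/3},a_1,\dots,a_n$ the function $M$ is comparable to a power of $T$. Hence, under \eqref{range}, it suffices to take the supremum in \eqref{main} over those numbers of the list which are at least $1$.

(ii) We have $M(T)\leq T^{-(n-1)/2}$, with asymptotic equality as $T\to\infty$. Thus $\cR_\theta(p,q)\lesssim1$ under \eqref{range}, which for $q=2$ is the Tomas--Stein theorem of \cite{HLW}. If equality holds in \eqref{range}, then $\cR_\theta(p,q)\asymp1$ for every $\theta$. If the inequality is strict, then $\cR_\theta(p,q)\to0$ as $\|\theta\|\to\infty$.

(iii) By Williamson's theorem, every ellipsoid in $\R^{2d}$ is the image of $\{\sum_j|z^j|^2/\theta_j=1\}$ under an affine symplectic map, for suitable $\theta_j>0$. So Theorem \ref{T1} also gives the size of the restriction constant of $\FW$ for every ellipsoid, endowed with its affinely invariant probability measure.
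\end{remark}

\section{Restriction estimates for Schatten classes and Wigner distributions}

From now on $n=2d$ and $\theta_1=\dots=\theta_d=R^2$, with $R\geq1$. Then
\begin{equation}\label{dict}
\hat x(\xi)=c_\theta\,\FW x(R\xi),\qquad\|x\|_p=c_\theta^{1/p}\|x\|_{\cS_p},\qquad c_\theta\asymp R^n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Set $\gamma=1/q-1/p'$. By \eqref{dict}, the best constant in \eqref{weylrest} is comparable to
\[
R^{\frac{n-1}q-\frac n{p'}}\cR_\theta(p,q)=R^{n\gamma-\frac1q}\cR_\theta(p,q).
\]
In the present case
\[
M(T)\asymp\begin{cases}
TR^{-n},&1\leq T\leq R^{4/3},\\
T^{-1/2}R^{2-n},&R^{4/3}\leq T\leq R^2,\\
T^{-(n-1)/2},&T\geq R^2 .
\end{cases}
\]
On each of these intervals $T^{1/p'}M(T)^\gamma$ is comparable to a multiple of a power of $T$. The exponent is $1/q\geq0$ on the first one, and is nonpositive on the third one by \eqref{range}. So the supremum is comparable to the larger of the values at $T=R^{4/3}$ and $T=R^2$. These values are $\asymp R^{4/(3q)-n\gamma}$ and $\asymp R^{2/p'-(n-1)\gamma}$. Therefore
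\begin{equation}\label{supR}
R^{n\gamma-\frac1q}\sup_{T\geq1}T^{\frac1{p'}}M(T)^\gamma\asymp\max\big\{R^{\frac1{3q}},R^{\frac1{p'}}\big\},
\end{equation}
and the result follows from Theorem \ref{T1}.
\end{proof}

By duality, the case $q=2$ is a sharp bound for Weyl transforms of densities on the sphere.

\begin{corollary}
For $R\geq1$ and $\frac{4d+2}{2d-1}\leq r\leq\infty$,
\[
\bigg\|\int_{S_R}F(z)\rho(z)\,d\sigma(z)\bigg\|_{\cS_r}\lesssim R^{\max\{\frac1r,\frac16\}}\|F\|_{L^2(S_R)},
\]
and the power of $R$ is optimal.
\end{corollary}

Recall that the cross-Wigner distribution of $f,g\in L^2(\R^d)$ is
\[
W(f,g)(u,v)=(2\pi)^{-d}\int_{\R^d}f(u+t/2)\overline{g(u-t/2)}e^{-iv\cdot t}dt .
\]

\begin{corollary}\label{wigner}
Let $\Sigma\subset\R^{2d}$ be any sphere of radius $R\geq1$, and let $2\leq q\leq\infty$. Then
\[
\sup_{\|f\|_2=\|g\|_2=1}\|A(f,g)\|_{L^q(\Sigma)}\asymp\sup_{\|f\|_2=\|g\|_2=1}\|W(f,g)\|_{L^q(\Sigma)}\asymp R^{\frac1{3q}} .
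\]
\end{corollary}

\begin{proof}
Replacing $f$ by a time-frequency shift of $f$ translates $|A(f,g)|$, so we may assume $\Sigma=S_R$. The operator $x=\la\cdot,g\ra f$ has $\FW x(z)=A(f,g)(-z)$. Such operators, with $f,g$ unit vectors, generate the unit ball of $\cS_1$ as a closed convex set. Hence the first supremum is the best constant in \eqref{weylrest} for $p=1$. For the second one we use the identity $W(f,g)(z)=\pi^{-d}A(f,\check g)(-2z)$, where $\check g(t)=g(-t)$.
\end{proof}

\section{Further applications: the resolvent}

The Laplacian of the Moyal plane is the self-adjoint operator on $\cS_2$ defined by $\FW(-\Delta x)(z)=|z|^2\FW x(z)$. In terms of the position and momentum operators $Q_j,P_j$,
\[
-\Delta x=\sum_{j=1}^d\big([Q_j,[Q_j,x]]+[P_j,[P_j,x]]\big).
\]
On $\R^n$, $n\geq3$, the estimates of Kenig, Ruiz and Sogge \cite{KRS} bound the norm of $(-\Delta-\Lambda)^{-1}$ from $L^{r'}$ to $L^r$ by $C|\Lambda|^{n/2-n/r-1}$, for $\frac{2(n+1)}{n-1}\leq r\leq\frac{2n}{n-2}$. On the Moyal plane the decay is the same at the first endpoint, and it persists up to $r=\infty$.

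\begin{theorem}\label{resolvent}
Let $\frac{4d+2}{2d-1}\leq r\leq\infty$. For $\Lambda\in\C\setminus[0,\infty)$ with $|\Lambda|\geq2$,
\[
\|(-\Delta-\Lambda)^{-1}\|_{\cS_{r'}\to\cS_r}\lesssim|\Lambda|^{\max\{\frac1r,\frac16\}-\frac12}.
\]
The exponent is optimal.
\end{theorem}

\begin{proof}
Put $p=r'$ and $\varkappa=\max\{1/r,1/6\}$. If $\re\Lambda\leq|\im\Lambda|$, the norm is $O(1/|\Lambda|)$, because $\cS_p\subset\cS_2\subset\cS_r$. Otherwise, taking adjoints if necessary, we may write $\Lambda=R^2(1+2i/L)$ with $R,L\geq1$. For $z=R\xi$ we have
\[
\frac1{|z|^2-\Lambda}=\frac i{2R^2}\int_0^\infty e^{it\Phi(\xi)}e^{-t/L}dt .
\]
Choose $\beta$ with $\beta(t)=e^{-t}$ for $t\geq0$. By \eqref{partition}, the last integral equals
\[
\int_0^\infty\chi(t)e^{-t/L}e^{it\Phi(\xi)}dt+\int_1^\infty m_T(\Phi(\xi))\,\frac{dT}T .
\]
The first term is a bounded function of $\xi$. By \eqref{dict} and $\cS_p\subset\cS_2$, its integral against $\hat x\,\overline{\hat{\tilde x}}$ is
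\[
O(\|x\|_2\|\tilde x\|_2)=O(c_\theta^{-\alpha}\|x\|_p\|\tilde x\|_p)=O(K(1)\|x\|_p\|\tilde x\|_p).
\]
Since $a_1=a_n$, Proposition \ref{high} applies to the second term. We may let $N\to\infty$ there by dominated convergence, because $|m_T|\lesssim Te^{-T/(2L)}$. Using \eqref{dict} again, we obtain for $x,\tilde x$ of finite rank
\[
\big|\Tr\big(\tilde x^*(-\Delta-\Lambda)^{-1}x\big)\big|\lesssim R^{n\alpha-2}\sup_{T\geq1}K(T)\,\|x\|_{\cS_p}\|\tilde x\|_{\cS_p}.
\]
By \eqref{supR} with $q=2$ we have $R^{n\alpha}\sup K\asymp R^{1+2\varkappa}$. As $R^2\asymp|\Lambda|$, the estimate follows.

Finally, for $x\in\cS_1$ Plancherel's theorem gives
\[
\lim_{\eps\to0^+}\im\Tr\big(x^*(-\Delta-R^2-i\eps)^{-1}x\big)=\frac{\pi}{2R\,(2\pi)^d}\int_{S_R}|\FW x|^2d\sigma .
\]
By Theorem \ref{T2}, the right-hand side is $\gtrsim R^{2\varkappa-1}\|x\|_{\cS_p}^2$ for a suitable $x\neq0$. Hence the exponent cannot be lowered.
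\end{proof}

\end{document}
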